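\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title[A short proof of a perturbation bound for eigenspaces]{A short proof of the Jirak--Wahl perturbation bound for eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenspaces of a self-adjoint compact operator are often far more stable than the smallest spectral gap suggests. Jirak and Wahl quantified this by a bound that involves all relevant gaps and holds under a relative gap condition. We give a short, self-contained proof of their general theorem, based on the min-max principle and one weighted inequality for a single perturbed eigenvector. The proof also gives better constants and shows that the blocks in the theorem need not be intervals.
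\end{abstract}

\maketitle

\section{Introduction}
Consider two positive self-adjoint compact operators $\Sigma$ and $\hat\Sigma=\Sigma+E$ on a separable Hilbert space $\HH$. Denote their eigenvalues by $\lambda_1\geq\lambda_2\geq\dots$ and $\hat\lambda_1\geq\hat\lambda_2\geq\dots$, and let $(u_k)$ and $(\hat u_k)$ be corresponding orthonormal eigenvectors. For a finite set $\II$ of indices, we wish to compare the orthogonal projections $P_\II$ and $\hat P_\II$ onto the spans of $(u_i)_{i\in\II}$ and $(\hat u_i)_{i\in\II}$.

The Davis--Kahan theorem \cite{DK70,YWS15} bounds the Hilbert--Schmidt distance $\|\hat P_\II-P_\II\|_2$ in terms of $\|E\|_2/g_\II$, where $g_\II=\inf_{i\in\II,j\notin\II}|\lambda_i-\lambda_j|$. To leading order in $E$, however, the squared distance is
\begin{equation}\label{EqLinear}
2\sum_{i\in\II}\sum_{j\notin\II}\frac{|\langle u_i,Eu_j\rangle|^2}{(\lambda_i-\lambda_j)^2},
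\end{equation}
which can be much smaller. Jirak and Wahl \cite{JW20} obtained bounds of the shape \eqref{EqLinear} under a relative gap condition, which allows the operator norm of $E$ to be much larger than $g_\II$. This is the typical situation for empirical covariance operators with decaying eigenvalues.

Their results rest on one general statement, \cite[Theorem 3]{JW20}, in which $E$ is cut into blocks. Its proof has three parts. The eigenvalues are separated by means of a criterion from Rei\ss{} and Wahl \cite{RW20}. Next, a coupled system of inequalities, one for each block, is derived and then solved by two rounds of weighted summation. Finally, each block outside $\II$, assumed to be an interval, is reduced to its two endpoints.

We know of no other proof of this theorem. The companion paper \cite{JW23} treats a single, possibly multiple, eigenvalue. Wahl \cite{W19} measured the perturbation by a weighted operator norm, and this approach was extended to intervals in \cite{JW24}, to higher-order expansions at multiple eigenvalues in \cite{SW26}, and to general finite sets in \cite{BP26}. These norms give all indices in $\II$ the same weight $g_\II^{-1/2}$, and the relative gap condition does not control them (see Remark \ref{RemWeights}).

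The purpose of this note is to give a simpler proof of \cite[Theorem 3]{JW20}. We weight each index, inside or outside $\II$, by the distance of its eigenvalue to the other part of the spectrum, and we use twice that distance functions are $1$-Lipschitz. The first use reduces the separation of eigenvalues to the min-max principle. The second replaces both the coupled system and the endpoint argument by one scalar inequality for one eigenvector. The blocks play no role until the last step, where they serve only to estimate four norms.

Three ideas are borrowed. Combining a quadratic form bound with the monotonicity of eigenvalues is standard in relative perturbation theory, see e.g.\ \cite{VS93}. The vector $w$ in the proof of Lemma \ref{LemKey} is modelled on the comparison of $(\hat\lambda_i-\lambda_j)^{-1}$ with $(\lambda_k-\lambda_j)^{-1}$ in \cite[Lemma 4]{JW20}. The contraction in a weighted Hilbert space norm appears, for a simple eigenvalue, in \cite[Lemma 5]{W19}, and \cite[Lemma 2]{W19} is the corresponding predecessor of our Lemma \ref{LemSep}. None of these results is used in the proof.

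Section \ref{SecMain} states the relative bounds and the general theorem behind them. Section \ref{SecProof} contains the whole proof of the latter.

\subsection{Further notation}\label{SecNotation}
As in \cite{JW20}, the eigenvalue sequences are filled up with zeros where necessary, and $(u_k)$ is taken to be an orthonormal basis of $\HH$. We write $P_k$ for the orthogonal projection onto the span of $u_k$, and $P_\JJ=\sum_{k\in\JJ}P_k$. Throughout, $\II$ is finite, $\II$ and its complement $\II^c$ are non-empty, and $g_\II>0$ (otherwise the gap conditions below are meaningless). We set
\[
\gamma_k=\inf_{j\notin\II}|\lambda_k-\lambda_j|\quad\text{for }k\in\II,\qquad
\gamma_k=\min_{i\in\II}|\lambda_k-\lambda_i|\quad\text{for }k\notin\II,
\]
so that $g_\II\leq\gamma_k\leq\lambda_1$ for all $k$.

The norm of $\HH$, the operator norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_2$. If $(\II_s)$ is a partition of the index set, then the identity $\|Av\|^2=\sum_s\|P_{\II_s}Av\|^2$ gives
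\begin{equation}\label{EqPyth}
\|A\|_\infty^2\leq\sum_s\|P_{\II_s}A\|_\infty^2,\qquad \|A\|_2^2=\sum_s\|P_{\II_s}A\|_2^2.
\end{equation}
By taking adjoints, \eqref{EqPyth} also holds with $AP_{\II_s}$ in place of $P_{\II_s}A$.

\section{Main results}\label{SecMain}
The three theorems below are numbered like their counterparts in the arXiv version of \cite{JW20}, to which all our citations refer.

\subsection{Relative perturbation bounds}
In this subsection the $\lambda_k$ are strictly positive and summable, and $\rr_\II(\Sigma)=\sum_{k}\lambda_k/\gamma_k$ is the separation measure of \cite[Definition 1]{JW20}.

\begin{thm}\label{ThmRel}
Let $x>0$ satisfy $\|P_kEP_l\|_2\leq x\sqrt{\lambda_k\lambda_l}$ for all $k,l$, and $x\,\rr_\II(\Sigma)\leq 1/8$. Then
\begin{equation}\label{EqRel}
\|\hat P_\II-P_\II\|_2^2\leq 3x^2\sum_{i\in\II}\sum_{j\notin\II}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}.
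\end{equation}
\end{thm}

For empirical covariance operators it is convenient to group equal eigenvalues and to treat the tail of the spectrum as one block.

\begin{thm}\label{ThmTail}
Let $\II'\supseteq\II$ be a finite set such that $\lambda_i/2\leq|\lambda_i-\lambda_j|\leq\lambda_i$ for all $i\in\II$ and $j\notin\II'$. Split $\II$ and $\II'\setminus\II$ into blocks $\II_r$ on which $\lambda_k$ is constant, and add the complement of $\II'$, if non-empty, as a last block. Let $x>0$ satisfy
\[
\|P_{\II_r}EP_{\II_s}\|_2^2\leq x^2\sum_{k\in\II_r}\sum_{l\in\II_s}\lambda_k\lambda_l\quad\text{for all }r,s,
\]
and $x\,\rr_\II(\Sigma)\leq1/8$. Then \eqref{EqRel} holds with $18$ in place of $3$.
\end{thm}

\begin{remark}
The constants in \cite{JW20} are $16$ and $64$. The inequality $|\lambda_i-\lambda_j|\leq\lambda_i$ is automatic if $\II'=\{1,\dots,k_0\}$. It is not listed in \cite[Theorem 2]{JW20}, but it is used in the proof there and cannot simply be omitted. Indeed, take $\Sigma=\operatorname{diag}(L,4,1)$, $\II=\II'=\{2\}$, $E=u_2u_3^T+u_3u_2^T$ and $x=L^{-1/2}$. As $L\to\infty$, the right-hand side of \eqref{EqRel} tends to zero, while the left-hand side is a positive constant.
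\end{remark}

\subsection{The general perturbation bound}
We now come to the main theorem.

\begin{thm}\label{ThmMain}
Let $\II_1,\dots,\II_m$ be a partition of $\II$, and let $\II_{m+1},\II_{m+2},\dots$ be a finite or infinite partition of $\II^c$. Suppose that the numbers $a_r,b_r\geq0$ satisfy
\begin{equation}\label{EqBlocks}
\|P_{\II_r}EP_{\II_s}\|_\infty^2\leq\max(a_rb_s,b_ra_s),\qquad\|P_{\II_r}EP_{\II_s}\|_2^2\leq b_rb_s
\end{equation}
for all $r,s\geq1$. Put
\[
g_r=\inf_{k\in\II_r}\gamma_k,\qquad g_{r,s}=\inf_{k\in\II_r,\,l\in\II_s}|\lambda_k-\lambda_l|,\qquad
\alpha=\sum_{r\geq1}\frac{a_r}{g_r},\qquad\beta=\sum_{r\geq1}\frac{b_r}{g_r}.
\]
If $\alpha\beta\leq1/32$, then
\begin{equation}\label{EqMain}
\|\hat P_\II-P_\II\|_2^2\leq 5\sum_{r>m}\sum_{s\leq m}\frac{b_rb_s}{g_{r,s}^2}+16\beta^2\sum_{r>m}\sum_{s\leq m}\frac{a_rb_s}{g_{r,s}^2}.
\end{equation}
If instead $a_r=b_r$ for all $r$ and $\beta<1/2$, then
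\begin{equation}\label{EqMainEqual}
\|\hat P_\II-P_\II\|_2^2\leq 2\Big(\frac{1-\beta}{1-2\beta}\Big)^2\sum_{r>m}\sum_{s\leq m}\frac{b_rb_s}{g_{r,s}^2}.
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{ThmMain} contains \cite[Theorem 3]{JW20}. There, the blocks of $\II^c$ have to be intervals, the condition is $\alpha\beta\leq1/64$, and \eqref{EqMain} has the constants $12$ and $256$. The bound \eqref{EqMainEqual} is stated there for $\beta\leq1/8$ with the constant $16$, and in this range our factor is at most $49/18<3$. (The squared gap by which \cite{JW20} defines $g_{r,s}$ is to be read as $g_{r,s}^2$.)
\end{remark}

The two relative bounds are special cases.

\begin{proof}[Proof of Theorems \ref{ThmRel} and \ref{ThmTail}]
We apply \eqref{EqMainEqual} with $a_r=b_r=x\sum_{k\in\II_r}\lambda_k$. Condition \eqref{EqBlocks} holds because $\|\cdot\|_\infty\leq\|\cdot\|_2$. For Theorem \ref{ThmRel} the blocks are singletons, and $\beta=x\,\rr_\II(\Sigma)\leq1/8$. In Theorem \ref{ThmTail}, the gap $|\lambda_i-\lambda_j|$ varies by at most a factor $2$ over $i\in\II_s$, $j\in\II_r$, whenever $s\leq m<r$. Hence $g_{r,s}\geq|\lambda_i-\lambda_j|/2$ for these $i,j$, and $g_r\geq\gamma_k/2$ for all $r$ and $k\in\II_r$. Thus $\beta\leq2x\,\rr_\II(\Sigma)\leq1/4$, and we obtain the constant $2\cdot(3/2)^2\cdot4=18$.
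\end{proof}

\section{Proof of the main theorem}\label{SecProof}
We measure the perturbation by
\[
\delta=\|TET\|_\infty,\qquad\text{where}\quad T=\sum_{k}\gamma_k^{-1/2}P_k.
\]
Both $T$ and $T^{-1}$ are bounded, since $g_\II\leq\gamma_k\leq\lambda_1$.

\subsection{Separation of eigenvalues}

\begin{lemma}\label{LemSep}
If $\delta\leq1$, then $|\hat\lambda_k-\lambda_k|\leq\delta\gamma_k$ for all $k$. In particular,
\begin{equation}\label{EqSep}
|\hat\lambda_i-\lambda_j|\geq(1-\delta)\gamma_j\qquad\text{for all }i\in\II,\ j\notin\II.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\gamma_k-\gamma_l|\leq|\lambda_k-\lambda_l|$ for all $k,l$. If $k,l$ are both in $\II$ or both in $\II^c$, this holds because the distance to a fixed set is $1$-Lipschitz. Otherwise it holds because $\gamma_k$ and $\gamma_l$ both lie in $[0,|\lambda_k-\lambda_l|]$. Hence the sequences $(\lambda_k-\delta\gamma_k)$ and $(\lambda_k+\delta\gamma_k)$ are non-increasing. Moreover, $|\langle Ev,v\rangle|\leq\delta\|T^{-1}v\|^2$ for $v\in\HH$, that is,
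\[
\sum_l(\lambda_l-\delta\gamma_l)\|P_lv\|^2\leq\langle\hat\Sigma v,v\rangle\leq\sum_l(\lambda_l+\delta\gamma_l)\|P_lv\|^2.
\]
For a unit vector $v$, the middle term is therefore at least $\lambda_k-\delta\gamma_k$ if $v$ lies in the span of $u_1,\dots,u_k$, and at most $\lambda_k+\delta\gamma_k$ if $v$ is orthogonal to $u_1,\dots,u_{k-1}$. By the min-max principle, $\hat\lambda_k$ obeys the same two bounds. Finally, \eqref{EqSep} follows because $\gamma_i,\gamma_j\leq|\lambda_i-\lambda_j|$.
\end{proof}

\subsection{Key inequality}
For a non-empty set $\JJ\subseteq\II^c$, define
\[
d(y)=\inf_{j\in\JJ}|y-\lambda_j|,\qquad R=R_\JJ=\sum_{k\in\II}\frac{P_k}{d(\lambda_k)}.
\]
The function $d$ is $1$-Lipschitz, and $d(\lambda_k)\geq\gamma_k$ for $k\in\II$.

\begin{lemma}\label{LemKey}
If $\delta<1/2$, then
\[
\|P_\JJ\hat P_\II\|_2\leq\|P_\JJ ER\|_2+\frac{\|P_\JJ ET\|_\infty}{1-2\delta}\,\|TER\|_2.
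\]
\end{lemma}

\begin{proof}
Fix $i\in\II$ and put $\rho=d(\hat\lambda_i)$, which is positive by \eqref{EqSep}. The equation $\hat\Sigma\hat u_i=\hat\lambda_i\hat u_i$ gives
\begin{equation}\label{EqEigen}
|\hat\lambda_i-\lambda_k|\,\|P_k\hat u_i\|=\|P_kE\hat u_i\|\qquad\text{for all }k.
\end{equation}
This says little about $P_k\hat u_i$ when $\lambda_k$ is close to $\hat\lambda_i$. We damp these coordinates by passing to
\[
w=\hat u_i-\rho R\hat u_i,
\]
and claim that
\begin{equation}\label{EqCoord}
(1-\delta)\gamma_k\|P_kw\|\leq\|P_kE\hat u_i\|\qquad\text{for all }k.
\end{equation}
For $k\notin\II$ we have $P_kw=P_k\hat u_i$, so this follows from \eqref{EqSep} and \eqref{EqEigen}. For $k\in\II$ it follows from \eqref{EqEigen} and
\[
\gamma_k\|P_kw\|=\frac{\gamma_k}{d(\lambda_k)}\,|d(\lambda_k)-d(\hat\lambda_i)|\,\|P_k\hat u_i\|\leq|\lambda_k-\hat\lambda_i|\,\|P_k\hat u_i\|.
\]
Divide \eqref{EqCoord} by $\sqrt{\gamma_k}$ and take the $\ell^2$-norm over $k$. Since $\hat u_i=\rho R\hat u_i+w$, we get
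\[
(1-\delta)\|T^{-1}w\|\leq\|TE\hat u_i\|\leq\rho\|TER\hat u_i\|+\delta\|T^{-1}w\|,
\]
and thus $\|T^{-1}w\|\leq\rho\|TER\hat u_i\|/(1-2\delta)$. Next, $\rho\leq|\hat\lambda_i-\lambda_k|$ for $k\in\JJ$, so \eqref{EqEigen} also yields
\[
\rho\|P_\JJ\hat u_i\|\leq\|P_\JJ E\hat u_i\|\leq\rho\|P_\JJ ER\hat u_i\|+\|P_\JJ ET\|_\infty\|T^{-1}w\|.
\]
Inserting the bound for $\|T^{-1}w\|$ and cancelling $\rho$, we arrive at
\[
\|P_\JJ\hat u_i\|\leq\|P_\JJ ER\hat u_i\|+\frac{\|P_\JJ ET\|_\infty}{1-2\delta}\,\|TER\hat u_i\|.
\]
None of the operators here depends on $i$. The lemma follows by taking the $\ell^2$-norm over $i\in\II$, because $\sum_{i\in\II}\|A\hat u_i\|^2=\|A\hat P_\II\|_2^2\leq\|A\|_2^2$ for every $A$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ThmMain}}
If $\alpha=0$ or $\beta=0$, then $E=0$ and $\hat P_\II=P_\II$. So we may assume that both are positive, and hence finite. As $P_\II$ and $\hat P_\II$ both have rank $|\II|$,
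\begin{equation}\label{EqSum}
\|\hat P_\II-P_\II\|_2^2=2|\II|-2\|P_\II\hat P_\II\|_2^2=2\sum_{r>m}\|P_{\II_r}\hat P_\II\|_2^2.
\end{equation}
Fix $r>m$, and let $R=R_{\II_r}$ and $B_r=\sum_{s\leq m}b_s/g_{r,s}^2$. The operators $T$ and $R$ commute with every $P_{\II_s}$. We have $\|TP_{\II_s}\|_\infty^2=1/g_s$, while $\|RP_{\II_s}\|_\infty$ equals $1/g_{r,s}$ for $s\leq m$ and $0$ for $s>m$. Hence \eqref{EqPyth} and \eqref{EqBlocks} give, for all $t\geq1$,
\begin{align}
\|P_{\II_t}ET\|_\infty^2&\leq\sum_{s\geq1}\frac{\max(a_tb_s,b_ta_s)}{g_s}\leq a_t\beta+b_t\alpha,\label{EqRowT}\\
\|P_{\II_t}ER\|_2^2&\leq\sum_{s\leq m}\frac{b_tb_s}{g_{r,s}^2}=b_tB_r.\label{EqRowR}
\end{align}
Dividing by $g_t$, summing over $t$ and using \eqref{EqPyth} again, we obtain
\[
\delta^2\leq2\alpha\beta,\qquad\|TER\|_2^2\leq\beta B_r.
\]

If $\alpha\beta\leq1/32$, then $\delta\leq1/4$. Lemma \ref{LemKey} with $\JJ=\II_r$, the above bounds and $(y+z)^2\leq2y^2+2z^2$ show that
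\[
\|P_{\II_r}\hat P_\II\|_2^2\leq2b_rB_r+8(a_r\beta+b_r\alpha)\beta B_r\leq\Big(\frac94b_r+8\beta^2a_r\Big)B_r.
\]
By \eqref{EqSum}, this proves \eqref{EqMain}.

If $a_t=b_t$ for all $t$ and $\beta<1/2$, then the sum in \eqref{EqRowT} equals $b_t\beta$, so that $\delta\leq\beta$. Now Lemma \ref{LemKey} gives
\[
\|P_{\II_r}\hat P_\II\|_2\leq\Big(1+\frac{\beta}{1-2\beta}\Big)\sqrt{b_rB_r},
\]
and \eqref{EqMainEqual} follows from \eqref{EqSum}.\qed

\begin{remark}\label{RemWeights}
It matters that the weights vary inside $\II$. Let $\Sigma=\operatorname{diag}(L,2,1)$ with $L\geq2$, $\II=\{1,2\}$ and $E=x\Sigma$. Then $\rr_\II(\Sigma)\leq5$ and $\delta=2x$ for all such $L$. With the common weight $g_\II^{-1/2}$ on $\II$, as in \cite{JW24,BP26}, the weighted norm of $E$ would be $xL$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BP26}
E.~Bae and W.~Polonik.
\newblock First-order asymptotic expansions for spectral convergence of compact self-adjoint operators on general spectral subsets, with application to kernel {G}ram matrices.
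\newblock arXiv:2602.00999, 2026.

\bibitem{DK70}
C.~Davis and W.~M. Kahan.
\newblock The rotation of eigenvectors by a perturbation. {III}.
\newblock {\em SIAM J. Numer. Anal.}, 7:1--46, 1970.

\bibitem{JW20}
M.~Jirak and M.~Wahl.
\newblock Perturbation bounds for eigenspaces under a relative gap condition.
\newblock {\em Proc. Amer. Math. Soc.}, 148:479--494, 2020.
\newblock arXiv:1803.03868.

\bibitem{JW23}
M.~Jirak and M.~Wahl.
\newblock Relative perturbation bounds with applications to empirical covariance operators.
\newblock {\em Adv. Math.}, 412:108808, 2023.
\newblock arXiv:1802.02869.

\bibitem{JW24}
M.~Jirak and M.~Wahl.
\newblock Quantitative limit theorems and bootstrap approximations for empirical spectral projectors.
\newblock {\em Probab. Theory Related Fields}, 190:119--177, 2024.
\newblock arXiv:2208.12871.

\bibitem{RW20}
M.~Rei{\ss} and M.~Wahl.
\newblock Nonasymptotic upper bounds for the reconstruction error of {PCA}.
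\newblock {\em Ann. Statist.}, 48:1098--1123, 2020.

\bibitem{SW26}
B.~Stankewitz and M.~Wahl.
\newblock Higher-order spectral perturbation expansions {II}: {K}ernel matrices and manifold learning.
\newblock arXiv:2606.16373, 2026.

\bibitem{VS93}
K.~Veseli\'c and I.~Slapni\v{c}ar.
\newblock Floating-point perturbations of {H}ermitian matrices.
\newblock {\em Linear Algebra Appl.}, 195:81--116, 1993.

\bibitem{W19}
M.~Wahl.
\newblock On the perturbation series for eigenvalues and eigenprojections.
\newblock arXiv:1910.08460, 2019.

\bibitem{YWS15}
Y.~Yu, T.~Wang, and R.~J. Samworth.
\newblock A useful variant of the {D}avis--{K}ahan theorem for statisticians.
\newblock {\em Biometrika}, 102:315--323, 2015.

\end{thebibliography}

\end{document}
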